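# Fluctuations of Maximum Allocations in Sparse Random Graphs, with Applications to Cuckoo Hashing and Load Balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuckoo hashing and load balancing in content delivery networks both lead to the maximum allocation problem: bipartite matching with integer capacities on vertices and edges. Leconte, Lelarge and Massoulié proved a law of large numbers for the optimum. We determine the next order in the configuration model with $N$ edges and bounded edge capacities.

For arbitrary degrees and vertex capacities, the error in the law of large numbers is $O(\sqrt N\log^{3/2}N)$. Under a stability condition we obtain the limit law at scale $\sqrt N$, with explicit centering and covariance. It is Gaussian when one solution of the recursive distributional equation is optimal, and a minimum of correlated Gaussians when several are. As an application we find the scaling window of cuckoo hashing.

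The proof replaces edges by random messages and exploits the monotonicity of belief propagation. It does not require correlation decay under arbitrary boundary conditions.

## 1 Introduction

Belief propagation (BP) predicts the optimum of many problems on sparse random graphs through a recursive distributional equation (RDE). Local weak convergence has confirmed the prediction for matchings [4], degree-constrained subgraphs [24] and hypergraph orientations [21]. Leconte, Lelarge and Massoulié [20] allowed arbitrary integer capacities on both vertices and edges, and recent work treats weighted matchings [10]. These results are laws of large numbers, with an unquantified error $o(N)$.

Less is known at the next order. For the matching number of Erdős–Rényi graphs, a central limit theorem is due to Kreačić [19] and to Glasgow, Kwan, Sah and Sawhney [14]. Their proofs follow the leaf-removal algorithm, and [14] centers at a mean that it does not determine. In the bipartite case a competition between two terms appears in [15]. For prescribed degrees, central limit theorems are known for subcritical graphs [2], and for matchings with exponential weights and bounded degrees [18]. We know of no such result for allocations, or for unweighted matchings with general supercritical degrees.

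We give two refinements of the main theorem of [20]. Theorem 1 is a finite-size error bound, optimal up to logarithms, with no assumption on degrees or vertex capacities. Theorem 2 gives the limit law, including at discontinuous transitions and, for unit edge capacities, at continuous ones. Section 3 applies them to cuckoo hashing and content delivery. Both theorems concern the configuration model. Some such restriction is necessary, since altering $o(N)$ edges does not change a local limit.

Several ingredients are adapted from earlier work. Replacing edges by random messages is the interpolation of Franz and Leone [12], and letting their law vary along the way is related to [3, 8]. The perturbation in Section 4.2 is a monotone form of pinning [6, 22]. Lemma 1(d) resembles the critical value selectors of [25]. Computing a variance from two correlated copies follows [5] and its precursors, and our variance formula has the form suggested by the heuristic of [23].

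## 2 Main result

An *allocation* of a bipartite multigraph $G$ with sides $A,B$ gives each edge $e$ an integer load in $[0,c_e]$, with total load at most $b_v$ at each vertex $v$. Let $M(G)$ be the largest sum of the edge loads. Edge capacities belong to a fixed finite set $\mathcal C$ of positive integers.

The *type* $\theta$ of a vertex consists of its capacity $b$ and the capacities of its $d(\theta)$ half-edges. In the configuration model $G_n$ the types are prescribed, and each side has $N_c\ge1$ half-edges of capacity $c$. These are paired uniformly, independently for each $c$. Put $N=\sum_cN_c$, and let $N\nu_n^A(\theta)$ and $N\nu_n^B(\theta)$ count the vertices of type $\theta$ on each side.

Limiting type laws $\Phi^A,\Phi^B$, with finite mean degrees $\mathbb ED^A,\mathbb ED^B$, give weights $\nu^A=\Phi^A/\mathbb ED^A$ and $\nu^B=\Phi^B/\mathbb ED^B$. On both sides a fraction $\pi_c>0$ of the half-edges has capacity $c$.

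A *message law* specifies, for each $c$, laws of variables $X(c),Y(c)\in\{0,\dots,c\}$. We encode it as $z=(P,R)$, where
$$P_{cj}=\mathbb P(X(c)\ge j),\qquad R_{cj}=\mathbb P(Y(c)<j),\qquad 1\le j\le c .$$
These vectors form a compact convex lattice $\mathcal D$ for the coordinatewise order.

The RDE is $z=Tz$, with $T$ defined as follows. Choose a half-edge $e$ of capacity $c$ on side $A$, so that the type is size-biased. Give the other half-edges of its vertex independent inputs $X_{e'}\sim X(c_{e'})$. The new $Y(c)$ is $[b-\sum_{e'\ne e}X_{e'}]_0^c$, where $[\cdot]_0^c$ denotes projection on $[0,c]$. The new $X(c)$ is obtained in the same way on side $B$, from inputs $Y_{e'}$. The map $T$ is increasing.

With independent inputs, put $\phi_A=b\wedge\sum_eX_e$, $\phi_B=b\wedge\sum_eY_e$ and $\phi_c=X(c)\wedge Y(c)$. Write $\mathbb E_\theta$ for expectation at a vertex of type $\theta$. The *Bethe functional* and its optimal value are
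$$\mathcal B(z)=\sum_\theta\nu^A(\theta)\mathbb E_\theta\phi_A+\sum_\theta\nu^B(\theta)\mathbb E_\theta\phi_B-\sum_c\pi_c\mathbb E\phi_c,\qquad \mathcal B_*=\min_{z=Tz}\mathcal B(z).$$
Let $\Theta$ be the set of minimizing fixed points. Define $T_n,\mathcal B_n,\mathcal B_{n,*}$ in the same way from $\nu_n^A,\nu_n^B$.

Theorem 1 of [20] says that $M(G_n)/N\to\mathcal B_*$. To match its formula with ours, use the following identity at a vertex of $B$ with inputs $Y_e$ and outputs $X_e$:
$$\phi_B-\sum_eX_e\wedge Y_e=\Big(b-\sum_eX_e\Big)^+\mathbf 1\Big(b<\sum_ec_e\Big).$$

**Theorem 1 (Rate of convergence).** *There is a constant $C$, depending only on $\mathcal C$, such that every configuration model with $N\ge2$ satisfies*
$$|\mathbb EM(G_n)-N\mathcal B_{n,*}|\le C\sqrt N\log^{3/2}N .$$
*Moreover $|\mathcal B_{n,*}-\mathcal B_*|\le\|\mathcal B_n-\mathcal B\|_\infty$.*

By Azuma's inequality, $M(G_n)$ has Gaussian tails around its mean at scale $\sqrt N$. The same error bound therefore holds for $M(G_n)$ with high probability.

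For the limit law, let $N\to\infty$ and assume, on both sides,
$$\sum_\theta d(\theta)|\nu_n(\theta)-\nu(\theta)|=O(N^{-1/2}),\qquad \sum_\theta d(\theta)^3\nu_n(\theta)=O(1).\tag{A}$$
We also assume one of two conditions.

* **(H1)** The set $\Theta$ is totally ordered, and the Jacobian $T'(z)$ has spectral radius less than $1$ for every $z\in\Theta$.
* **(H2)** All edge capacities equal $1$, and $T$ has finitely many fixed points.

In both cases $\Theta$ is a finite chain $z_1<\dots<z_L$. For $z_i,z_{i'}\in\Theta$, Proposition 2 shows that there is a unique coupling of the two message laws that solves the RDE jointly, with the same vertex type in both copies. Marking the second copy with a prime, set
$$\Sigma_{ii'}=\sum_\theta\nu^A(\theta)\operatorname{Cov}_\theta(\phi_A,\phi_A')+\sum_\theta\nu^B(\theta)\operatorname{Cov}_\theta(\phi_B,\phi_B')-\sum_c\pi_c\operatorname{Cov}(\phi_c,\phi_c').$$
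For $i=i'$ the two copies coincide.

**Theorem 2 (Limit law for maximum allocations).** *Assume (A) and either (H1) or (H2). On an extension of the probability space there are vectors $Z_n$, converging in distribution to $Z\sim\mathcal N(0,\Sigma)$, such that*
$$\mathbb E\Big|M(G_n)-\min_{i\le L}\big\{N\mathcal B_n(z_i)+\sqrt N Z_{n,i}\big\}\Big|=o(\sqrt N).$$
*In particular, if $\sqrt N(\mathcal B_n(z_i)-\mathcal B_*)\to\mu_i$ for each $i$, then*
$$\frac{M(G_n)-N\mathcal B_*}{\sqrt N}\ \Rightarrow\ \min_{i\le L}(\mu_i+Z_i).$$

**Remark 1.** Random types are handled by conditioning. If (A) holds with bounds in probability and the shifts converge in distribution to $\mu$, the last conclusion holds with $\mu$ independent of $Z$.

**Remark 2.** The ordering in (H1) is automatic when $|\Theta|\le3$, by Lemma 1(a,b). For unit edge capacities and degrees with exponential moments, analyticity gives (H2) unless every $P\in[0,1]$ extends to a fixed point. Thus (H2) allows critical cases. If neither condition holds, we prove only Theorem 1.

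## 3 Applications

### 3.1 Cuckoo hashing and hypergraph orientability

Each of $m$ items chooses $h$ among $n$ keys and must be stored $l$ times. A key holds at most $k$ copies, and at most $r$ copies of one item. The choices form a uniform $h$-uniform hypergraph $H_{n,m,h}$, which is *orientable* if all copies can be stored. Equivalently, the *deficiency* $lm-M$ of its incidence graph is zero.

As in [20], assume $k,l\ge r$, $(h-1)r\ge l$ and $k+(h-2)r>l$. Orientability then has a threshold $\tau^*\in(0,\infty)$ for $m/n$ [20]; see [11, 13, 21] for earlier cases. These results locate the transition to within $o(n)$ items. A Gaussian window is known for the appearance of the 2-core [7], which is a different transition.

For $r=1$ and $\xi>0$, put
$$P=\mathbb P(\operatorname{Poi}(\xi)<k),\qquad Q=\mathbb P(\operatorname{Bin}(h-1,P)<l),\qquad a=\mathbb E(l-\operatorname{Bin}(h,P))^+ .$$
The threshold is $\tau^*=\xi/(hQ)$, where $\xi$ is the unique positive solution of $\xi a=hkQ\,\mathbb P(\operatorname{Poi}(\xi)>k)$; compare [21]. At this solution define
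$$\sigma^2=\tau^*\operatorname{Var}(l\wedge\operatorname{Bin}(h,P))+\operatorname{Var}(k\wedge\operatorname{Poi}(\xi))-\xi P .$$

**Theorem 3 (Scaling window for orientability).**

*(a) There is $C$ such that, with probability tending to one, $H_{n,m,h}$ is orientable if $m\le\tau^*n-C\sqrt n\log^{3/2}n$, and not orientable if $m\ge\tau^*n+C\sqrt n\log^{3/2}n$.*

*(b) Let $r=1$ and $m=\lfloor\tau^*n+x\sqrt n\rfloor$, and let $\mathcal N$ be standard normal. Then $\sigma>0$, $(lm-M)/\sqrt n\Rightarrow(ax+\sigma\mathcal N)^+$, and*
$$\mathbb P(H_{n,m,h}\text{ is orientable})\to\mathbb P(\mathcal N\le-ax/\sigma).$$

For $(h,k,l)=(3,1,1)$, one has $\tau^*\approx0.918$ and $\sigma/a\approx0.32$.

### 3.2 Distributed content delivery network

In the model of [20], $A$ consists of servers, $B$ of contents, and $M$ is the load absorbed by the servers. If upload capacities are bounded, all edge capacities can be truncated at that bound, with or without coding. For placements given by the configuration model, Theorem 1 then computes the absorbed load to within $O(\sqrt N\log^{3/2}N)$, whatever the content popularities. Under its hypotheses, Theorem 2 also gives the quantiles of this load to within $o(\sqrt N)$.

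## 4 Main Proof Elements

We pair the half-edges one at a time and feed random messages into those still unpaired. This interpolates between $N\mathcal B_n$ and $M(G_n)$, with a drift that is quadratic in the discrepancy between the messages sent in and those returned. For Theorem 1, we choose the message law at each step by minimization, which forces the drift to be small. For Theorem 2, we run one interpolation near each $z_i$. Each is nearly a martingale until about $\sqrt N$ pairs remain, and the last pairs select the smallest. Deferred proofs are in the appendix.

For vectors $u=(P,R)$ and $w=(P',R')$, write
$$[u,w]_c=\sum_j(P_{cj}R'_{cj}+R_{cj}P'_{cj}),\qquad q_c(w)=\tfrac12[w,w]_c .$$
Without a subscript, these forms are summed over $c$ with weights $\pi_c$. Differentiation gives $d\mathcal B(z)w=[z-Tz,w]$. Exchanging $A$ and $B$ reverses the order on $\mathcal D$, so every argument below has a mirror image. The constant $C$ may change from line to line.

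### 4.1 Monotone functionals

Call $\mathcal E:\mathcal D\to\mathbb R$ *admissible* if
$$d\mathcal E(z)w=\sum_c\lambda_c[z-Sz,w]_c$$
for some weights $\lambda_c>0$ and some continuous increasing map $S:\mathcal D\to\mathcal D$. Let $\mathcal E_*$ be its minimum over the fixed points of $S$. Convex combinations are admissible, each $c$-component of the new map being an average of the old ones. Monotonicity of $S$ gives
$$\mathcal E(z+w)\le\mathcal E(z)+\sum_c\lambda_c\big([z-Sz,w]_c+q_c(w)\big)\qquad(w\ge0).\tag{1}$$

**Lemma 1.** *Let $\mathcal E$ be admissible.*

*(a) If $z\le Sz$, there is a fixed point $z'\ge z$ with $\mathcal E(z')\le\mathcal E(z)$. The same holds with both order relations on $\mathcal D$ reversed.*

*(b) Fixed points $u,u'$ satisfy $\mathcal E(u\vee u')+\mathcal E(u\wedge u')\le\mathcal E(u)+\mathcal E(u')$.*

*(c) The value $\mathcal E_*$ is continuous under $C^1$ convergence of admissible functionals.*

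*(d) If $\mathcal E^0,\mathcal E^1$ are admissible polynomials, then*
$$\mathcal E^1_*-\mathcal E^0_*=\int_0^1(\mathcal E^1-\mathcal E^0)(z_\tau)\,d\tau,$$
*where $z_\tau$ is a minimizing fixed point for $(1-\tau)\mathcal E^0+\tau\mathcal E^1$.*

Splitting vertices of large degree into leaves approximates $\mathcal B$ in $C^1$ by admissible polynomials. Parts (c) and (d) therefore give the second assertion of Theorem 1.

### 4.2 Ports and interpolation

A *port* is an unpaired half-edge, and its *class* is its side and capacity $c$. A port $g$ on side $A$ receives a number $x_g\in\{0,\dots,c\}$ and acts as an edge of capacity $x_g$ to a private unconstrained vertex. Ports on side $B$ receive numbers $y_g$. Let $v(g)$ be the vertex of $g$. By max-flow min-cut, the maximum allocation size is
$$\begin{aligned}f=\min_{\sigma\in\{0,1\}^{A\cup B}}\Big\{&\sum_{v\in A}b_v\sigma_v+\sum_{v\in B}b_v(1-\sigma_v)+\sum_{e=vv',\,v\in A}c_e(1-\sigma_v)\sigma_{v'}\\&+\sum_gx_g(1-\sigma_{v(g)})+\sum_gy_g\sigma_{v(g)}\Big\}.\end{aligned}\tag{2}$$
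The expression in braces is submodular in $(\sigma,x,-y)$, so $f$ is submodular in $(x,-y)$. As a function of $x_g$, it is a constant plus $x_g\wedge Y_g$, where $Y_g\in\{0,\dots,c\}$ does not depend on $x_g$. Define $X_g$ likewise on side $B$.

We encode the *value* $\omega_g$ and the *field* $\varphi_g$ of a port as bit vectors:
$$\begin{array}{lll}\text{side }A:&\omega_{gj}=\mathbf 1(x_g\ge j),&\varphi_{gj}=\mathbf 1(Y_g<j),\\ \text{side }B:&\omega_{gj}=\mathbf 1(y_g<j),&\varphi_{gj}=\mathbf 1(X_g\ge j).\end{array}$$
Put $F=f-\sum_gx_g$. Switching on $\omega_{gj}$ changes $F$ by $-\varphi_{gj}$. By submodularity, fields increase with $\omega$, and
$$F(\omega')-F(\omega)\le-\sum_g\langle\omega_g'-\omega_g,\varphi_g(\omega)\rangle\qquad(\omega\le\omega').\tag{3}$$

For a set $\Gamma$ of ports, let $\omega^{\Gamma+}$ and $\omega^{\Gamma-}$ have all bits on $\Gamma$ switched on and off, respectively. Call $\Gamma$ *decoupled* if its fields agree in these two configurations.

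Pairing ports $g,g'$ replaces $f$ by $\max_u\{f(x_g=y_{g'}=u)-u\}$, since the two loads can be reduced to the smaller one. This has two consequences when ports of $\Gamma$ are paired with each other or with a new vertex:

* If $\Gamma$ is decoupled, its ports behave like leaves with capacities $Y_g$ or $X_g$, up to an additive constant in $f$.
* Any other field that agrees in $\omega^{\Gamma+}$ and $\omega^{\Gamma-}$ is unchanged.

Given $z\in\mathcal D$ and $\epsilon\in(0,1]$, take $U$ uniform on $[0,1]$ and set
$$\zeta=(1-\epsilon)z+\epsilon U\mathbf 1 .$$
We say that $\zeta$ is *built from* $z$. Given $U$, the ports receive independent values with law $\zeta$.

**Lemma 2 (Pinning).** *Fix a graph with ports. Draw a set $\Gamma$ of $r$ ports uniformly, with prescribed numbers from classes of size at least $s'$. Then $\Gamma$ is decoupled except with probability $Cr^2/(\epsilon s')$. Any given field agrees in $\omega^{\Gamma+}$ and $\omega^{\Gamma-}$ except with probability $Cr/(\epsilon s')$.*

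*Proof.* We may assume $r\le s'/2$. Let $\Xi(\omega)\in[0,1]$ be increasing. Differentiating $\mathbb E[\Xi\mid U]$ and integrating over $U$ gives
$$\sum_g\mathbb E[\Xi(\omega^{g+})-\Xi(\omega^{g-})]\le1/\epsilon .$$
This remains true when some ports have fixed values. Switching the ports of $\Gamma$ one by one thus gives $\mathbb E[\Xi(\omega^{\Gamma+})-\Xi(\omega^{\Gamma-})]\le2r/(\epsilon s')$. Apply this to the bits of a field. For the first assertion, condition on each member of $\Gamma$ in turn. ∎

Now form $G_n$ by successive uniform pairings, with a prescribed order of capacities. Let $G^s$ be the graph when $s$ pairs remain, $s_c$ of them of capacity $c$. Let $\hat z=(\hat P,\hat R)$ list the average fields in the classes on sides $B$ and $A$. For port values with law $z$, define
$$W_s(z)=\mathbb E[F\mid G^s]+\sum_cs_cq_c(z).$$
Then $W_N=N\mathcal B_n$, $W_0=M(G_n)$, and
$$dW_s(z)w=\sum_cs_c\big[z-\mathbb E(\hat z\mid G^s),w\big]_c .\tag{4}$$

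Suppose the next step pairs $g$ on side $A$ with $g'$ on side $B$, both of capacity $c$. The event that they are decoupled does not depend on their values $x,y$. On this event $f$ changes by $X\wedge Y-x\wedge Y-X\wedge y$. Average over $x,y$, write $\zeta=(P,R)$, and put $\Delta=-\langle\varphi_{g'}-P_c,\varphi_g-R_c\rangle$. We obtain
$$\mathbb E_U[W_{s-1}(\zeta)-W_s(\zeta)]=\mathbb E[\Delta\mid G^s,g,g']+\rho,\qquad \mathbb E[|\rho|\mid G^s]\le\frac C{\epsilon s_c},\tag{5}$$
where the remainder is bounded by Lemma 2. The average of $\Delta$ over $g,g'$ is $-q_c(\hat z-\zeta)$.

Finally, changing one value or switching two pairs changes $F$ by $O(1)$. By Azuma's inequality, $F$ is sub-Gaussian at scale $\sqrt N$ given $U$, and at scale $\sqrt s$ given $U$ and $G^s$. The variable $W_s(z)$ is also sub-Gaussian at scale $\sqrt N$.

### 4.3 Proof of Theorem 1

Take $\epsilon=N^{-1/2}$ and $E_N=\sqrt{N\log N}$. Pair until $s_c=1$ for all $c$. With port values of law $\zeta$ built from $z$, put
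$$\mathcal E_s(z)=\mathbb EF+(1-\epsilon)\sum_cs_cq_c(z).$$
This is an admissible polynomial with map $S_sz=\mathbb E\hat z$. The first of these functionals is uniformly within $C\sqrt N$ of $N\mathcal B_n$, and the last is within $C$ of $\mathbb EM(G_n)$.

By Lemma 1(d), it suffices to show that a step of capacity $c$ changes $(\mathcal E_s)_*$ by at most $CE_N/s_c$. By the same lemma and (5), this follows from
$$|\mathbb Eq_c(w)|\le CE_N/s_c,\qquad w=\hat z-z .\tag{6}$$
Here $\hat z$ is computed on $G^s$, and $z$ is a minimizing fixed point of a convex combination $\mathcal E$ of $\mathcal E_s$ and $\mathcal E_{s-1}$. Let $S$ be the map of $\mathcal E$. By Lemma 2, the $c$-components of $S$ and $S_s$ differ by at most $C\sqrt N/s_c$.

Fix a level $j$, and let $\ell,\bar\ell$ be the coordinates $P_{cj},R_{cj}$ in either order. For $0<a\le1-z_{\bar\ell}$, let $z[\bar\ell,a]$ be the least point of $\mathcal D$ above $z$ with $\bar\ell$-coordinate $z_{\bar\ell}+a$.

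*Step 1: a fluctuation forces a mean response.* We claim that
$$\mathbb P(w_\ell\ge\delta)\ge N^{-2}\quad\Longrightarrow\quad (Sz[\bar\ell,a])_\ell\ge z_\ell+\delta-\frac{CE_N}{as_c}.\tag{7}$$
Let $z^+=z[\bar\ell,a]$, and obtain $z^-$ from $z^+$ by resetting coordinate $\bar\ell$ to $z_{\bar\ell}$. Then $z\le z^-\le z^+$ in $\mathcal D$.

Give each port a uniform variable $u_g$, and switch on the bits whose probability is at least $u_g$. Using the same $U$, this couples the three configurations so that $\omega\le\omega^-\le\omega^+$. The last two differ only in bit $j$ of one class, at the ports where $u_g$ lies in an interval $I=(\beta-a',\beta]$ of length $a'=(1-\epsilon)a$. With sums over that class, (3) and monotonicity give
$$D:=F(\omega^-)-F(\omega^+)\ge\sum_g\mathbf 1_I(u_g)\varphi_{gj}(\omega),\qquad \mathbb ED\le a's_c(S_sz^+)_\ell .$$

Let $\mathcal A=\{w_\ell\ge\delta\}$ and $\chi=\mathbf 1_{[0,\beta]}/\beta-\mathbf 1_I/a'$. The indicator of $\mathcal A$ is nonincreasing in $u_g$, while $\varphi_{gj}$ does not depend on $u_g$. Its average over $u_g\in[0,\beta]$ dominates its averages over $[0,1]$ and over $I$. Hence
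$$\mathbb E\big[\mathbf 1_{\mathcal A}\varphi_{gj}(1-\mathbf 1_I(u_g)/a')\big]\le\mathbb E[\mathbf 1_{\mathcal A}\chi(u_g)].$$
Summing over $g$ gives
$$s_c\,\mathbb E[\mathbf 1_{\mathcal A}\hat z_\ell]\le\mathbb E\Big[\mathbf 1_{\mathcal A}\Big(D/a'+\sum_g\chi(u_g)\Big)\Big].$$
The variables $\chi(u_g)$ are centered and bounded by $1/a'$. Also, $U$ affects the mean of $F$ by only $O(\sqrt N)$. Outside an event of probability $N^{-4}$, the inner bracket is therefore at most $(\mathbb ED+CE_N)/a'$, and it is always at most $CN/a'$. Dividing by $s_c\mathbb P(\mathcal A)$ proves (7).

*Step 2: minimality forbids two large responses.* For $a,\bar a>0$, we cannot have both
$$(Sz[\bar\ell,\bar a])_\ell\ge z_\ell+3a\quad\text{and}\quad(Sz[\ell,a])_{\bar\ell}\ge z_{\bar\ell}+3\bar a .$$
Suppose both hold, and put $p=z[\ell,a]\vee z[\bar\ell,\bar a]$. Raising $P_{cj}$ moves $P$ only at levels at most $j$, and raising $R_{cj}$ moves $R$ only at levels at least $j$. Thus $q_c(p-z)=a\bar a$.

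Since $Sp\ge z$, the two inequalities give $Sp\ge p$ and $q_c(Sp-p)\ge4a\bar a$. Applying (1) from $z$ to $p$, and then from $p$ to $Sp$, yields $\mathcal E(Sp)\le\mathcal E_*-3\lambda_ca\bar a$. But $Sp\le S(Sp)$, which contradicts Lemma 1(a).

*Step 3: conclusion.* Let $\delta_\ell^\pm$ be the largest $\delta\ge0$ with $\mathbb P(\pm w_\ell\ge\delta)\ge N^{-2}$, or zero if there is none. Steps 1 and 2, with $a=\delta_\ell^+/4$ and $\bar a=\delta_{\bar\ell}^+/4$, give $\delta_\ell^+\delta_{\bar\ell}^+\le CE_N/s_c$. By symmetry, $\delta_\ell^-\delta_{\bar\ell}^-\le CE_N/s_c$.

Since $Sz=z$, we have $|\mathbb Ew_\ell|\le C\sqrt N/s_c$. Hence $\mathbb E|w_\ell|\le2\min(\delta_\ell^+,\delta_\ell^-)+C\sqrt N/s_c$, and
$$|\mathbb Ew_\ell w_{\bar\ell}|\le2\min(\delta_\ell^+,\delta_\ell^-)\max(\delta_{\bar\ell}^+,\delta_{\bar\ell}^-)+\frac{C\sqrt N}{s_c}\le\frac{CE_N}{s_c}.$$
Summing over $j$ proves (6). ∎

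### 4.4 Structure of the minimizers

From now on we assume the hypotheses of Theorem 2. For $z\in\Theta$ and $t\in[0,1]$, define
$$T^tu=T(tu+(1-t)z),\qquad \mathcal B^t(u)=\mathcal B(tu+(1-t)z)+t(1-t)q(u-z).$$
Then $d\mathcal B^t(u)w=t[u-T^tu,w]$.

**Proposition 1 (Stability of minimizers).** *The set $\Theta$ is a finite chain, and each $z\in\Theta$ has the following properties.*

*(a) $q(z'-z)>0$ for every other $z'\in\Theta$.*

*(b) If $u=T^tu$ and $\mathcal B^t(u)\le\mathcal B_*$, then $u\in\Theta$.*

*(c) The spectral radius of $T'(z)$ is at most $1$. Near $z$ there is a Lipschitz vector function $\psi$ with $\psi(z)=0$ such that, for some $\gamma_0>0$,*
$$\langle\psi(u),u-Tu\rangle\ge0,\qquad\langle\psi(u),u-z\rangle\ge\gamma_0|u-z|^2 .$$

A coupling of two minimizers is determined by its cross-covariances $K=(K^X,K^Y)$. Here $K^X_{cjj'}$ is the covariance of $\mathbf 1(X(c)\ge j)$ and $\mathbf 1(X'(c)\ge j')$, and $K^Y$ is defined similarly. Let $\mathcal T(K)$ be the coupling obtained by applying the RDE jointly. Note that $tK$ is the mixture of $K$ with the independent coupling.

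**Proposition 2 (Covariance).** *For $z_i,z_{i'}\in\Theta$ and $t\in[0,1]$, the equation $K=\mathcal T(tK)$ has a unique solution $K_t$, and*
$$\Sigma_{ii'}=\int_0^1\sum_c\pi_c\langle K^X_{t,c},K^Y_{t,c}\rangle\,dt .$$

### 4.5 Cavity equations and localization

Order the capacities so that $s_c=sN_c/N+O(1)$. Write
$$t=1-s/N,\qquad\iota=1/(\epsilon s).$$
Take two configurations on $G^s$, independent given the graph, with laws $\zeta,\zeta'$. Let $\hat\kappa$ list the empirical joint laws of their fields in each class, and let $T_n^{(2)}$ denote the joint recursion. Put
$$\tilde\kappa=t\hat\kappa+(1-t)\zeta\otimes\zeta',\qquad\tilde z=t\hat z+(1-t)\zeta .$$
Below, $\|\cdot\|$ is the sum of the supremum norm and the Lipschitz constant.

**Proposition 3 (Cavity equations).**

*(a) For every Lipschitz vector function $\psi$ of $\hat\kappa$, possibly depending on $\zeta,\zeta'$,*
$$\big|\mathbb E\langle\psi(\hat\kappa),\hat\kappa-T_n^{(2)}\tilde\kappa\rangle\big|\le C\|\psi\|\iota .$$
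*In particular, $\mathbb E|\hat\kappa-T_n^{(2)}\tilde\kappa|^2\le C\iota$. The same statements hold for the marginal $\hat z-T_n\tilde z$.*

*(b) Put $\bar F=F+\sum_cs_cq_c(\zeta)$. Define $\mathcal B_n^t$ as $\mathcal B^t$, using $\nu_n$ and $\zeta$ in place of $\nu$ and $z$. For Lipschitz $\chi\ge0$,*
$$\big|\mathbb E\big[\chi(\hat z)(\bar F/N-\mathcal B_n^t(\hat z))\big]\big|\le C\,\mathbb E\big[\chi(\hat z)|\hat z-T_n\tilde z|\big]+C\|\chi\|\iota .$$

**Proposition 4 (Localization).** *There are $\gamma,\eta_0,\epsilon_0>0$ with the following properties for large $n$. Let $s\ge N^{1/4}$, $\epsilon\le\epsilon_0$ and $\epsilon s\le2N^{2/3}$, and let $\zeta$ be built from $z_i$.*

*(a) For fixed $\eta>0$, if $\mathbb EW_s(z_i)\le N\mathcal B_*+N^{3/4}$, then $\mathbb P(\operatorname{dist}(\hat z,\Theta)>\eta)\le C_\eta\iota$.*

*(b) On the event $W_s(z_i)\le\min_{i'}W_s(z_{i'})+\gamma s$, every $i'\ne i$ satisfies $\mathbb P(|\hat z-z_{i'}|\le\eta_0\mid G^s)\le C\iota$.*

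### 4.6 Proof of Theorem 2

Fix a large $\Lambda$. Constants $C$ will not depend on it, and $n\to\infty$ first. Put
$$s_0=\lceil\Lambda\sqrt N\rceil,\qquad\epsilon_s=(N/s^2)^{1/3}.$$
Let $V_s^i=\mathbb E_UW_s(\zeta)$, where $\zeta$ is built from $z_i$ with $\epsilon=\epsilon_s$.

*Step 1: the drift is small for $s\ge s_0$.* We prove by downward induction that
$$|\mathbb EV_s^i-N\mathcal B_n(z_i)|\le\sqrt N\quad\text{for all }i.\tag{8}$$
The gradient of $\mathcal B_n$ at $z_i$ is $O(N^{-1/2})$, so $V_N^i=N\mathcal B_n(z_i)+O(N^{1/3})$. This starts the induction.

Assume (8) at $s$. By (A) and (4), $|\mathbb EW_s(z_i)-N\mathcal B_*|\le Cs\epsilon_s$, which is at most $\min(N^{3/4},\gamma s/4)$. By Chebyshev's inequality, the event in Proposition 4(b) fails with probability at most $CN/s^2=C\epsilon_s^3$. For $\epsilon\le2\epsilon_s$ and $\eta\le\eta_0$, that proposition gives
$$\mathbb P(|\hat z-z_i|>\eta)\le C_\eta\iota+C\epsilon_s^3 .\tag{9}$$

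Now take $\epsilon\in[\epsilon_s,2\epsilon_s]$. Then $\iota\le(1-t)\epsilon_s^2$ and $N^{-1/2}\le(1-t)\epsilon_s$. Let $\psi$ be as in Proposition 1(c), and let $\chi$ be a Lipschitz cutoff, equal to $1$ near $z_i$ and supported where that statement applies. With $p=tu+(1-t)z_i$, we have
$$u-T^tu=(p-Tp)+(1-t)(u-z_i).$$
On the support of $\chi$, it follows that $\langle\psi(p)/t,u-T^tu\rangle\ge\gamma_0(1-t)|u-z_i|^2$.

Use $\chi(u)\psi(p)/t$ as the test function in Proposition 3(a); at $t=0$ use $\chi(u)(u-z_i)$. These functions are uniformly Lipschitz and vanish at $z_i$. Replacing $T_n\tilde z$ by $T^t\hat z$ changes it by at most $C(1-t)\epsilon_s$. Thus
$$(1-t)\mathbb E[\chi|\hat z-z_i|^2]\le C\iota+C(1-t)\epsilon_s\mathbb E[\chi|\hat z-z_i|].$$
Together with (9), this gives
$$\mathbb E|\hat z-z_i|^2\le C\epsilon_s^2 .\tag{10}$$

To pass from $s$ to $s-1$, first increase $\epsilon$ to $\epsilon_{s-1}$ and then pair two ports. Since $\epsilon_{s-1}-\epsilon_s\le C\epsilon_s/s$, equations (4) and (10) bound the first change by $C\epsilon_s^2$ in $L^1$. For the second, use (5) and define the bounded martingale differences
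$$\xi_s^i=\mathbb E[\Delta\mid G^s,g,g']-\mathbb E[\Delta\mid G^s].$$
By (10),
$$\mathbb E|V_{s-1}^i-V_s^i-\xi_s^i|\le C\epsilon_s^2,\qquad\text{and}\qquad\sum_{s>s_0}\epsilon_s^2\le3\Lambda^{-1/3}\sqrt N .\tag{11}$$
For large $\Lambda$, this closes the induction.

*Step 2: the martingales are Gaussian.* Define $Z_{n,i}=N^{-1/2}\sum_{s\ge2\sqrt N}\xi_s^i$, which does not depend on $\Lambda$. The terms with $s\le s_0$ contribute $o(1)$ in $L^2$.

Consider a step of capacity $c$ with $1-s/N\to t<1$. To compute $\mathbb E[\xi_s^i\xi_s^{i'}\mid G^s]$, use two configurations built from $z_i$ and $z_{i'}$, independent given $G^s$. The average over $g,g'$ of the product of their two variables $\Delta$ factorizes as $\langle\hat K_c^X,\hat K_c^Y\rangle$. Here $\hat K$ lists the empirical cross-moments of the fields, centered at $\zeta,\zeta'$.

By (10) and Proposition 3(a), every limit point of $\hat\kappa$ has marginals $z_i,z_{i'}$ and solves $K=\mathcal T(tK)$. Proposition 2 gives $\hat K\to K_t$ in probability, and the conditional means of $\Delta$ tend to zero by (10). By bounded convergence, the predictable covariation of $Z_{n,i}$ and $Z_{n,i'}$ tends to $\Sigma_{ii'}$ in probability.

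For martingales with increments $O(N^{-1/2})$, convergence of the predictable covariations to constants implies a Gaussian limit with those covariances [16, Corollary 3.1]. Hence $Z_n\Rightarrow Z$.

*Step 3: the last pairs select the minimum.* At $s=s_0$, lower $\epsilon$ to $N^{-1/8}$. Throughout this change, (9) gives $\mathbb E|\hat z-\zeta|\le C\epsilon_{s_0}+o(1)$. By (4), $V_{s_0}^i$ changes in $L^1$ by at most
$$Cs_0\epsilon_{s_0}^2+o(\sqrt N)\le C\Lambda^{-1/3}\sqrt N+o(\sqrt N).$$
Keep this value of $\epsilon$ in the definition of $V_s^i$ for all $s\le s_0$. The increments of $V^i$ are then bounded, and $V_0^i=M(G_n)$. We may ignore the last $N^{1/4}$ steps. In the remaining ones, $\iota=o(1)$ and $\mathbb EW_s(z_i)\le N\mathcal B_*+Cs_0$. Proposition 4(a) shows that $\mathbb E\operatorname{dist}(\hat z,\Theta)=o(1)$, uniformly in $s$.

Because $\Theta$ is a chain, $q_c(z_{i'}-z_i)\ge0$. By (5), the positive part of the drift of $V^i$ has mean $o(1)$ at each step. Its martingale part over these steps has size $O(\sqrt{s_0})$. Therefore
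$$\mathbb E\big(M(G_n)-\min_iV_{s_0}^i\big)^+=o(\sqrt N).\tag{12}$$

For the other direction, put $\vartheta=N^{1/5}$ and
$$m_s=-\vartheta\log\sum_ie^{-V_s^i/\vartheta}.$$
This differs from $\min_iV_s^i$ by $O(\vartheta)$. By Taylor's formula, its drift is a weighted average of the drifts of the $V^i$, up to $O(1/\vartheta)$. An index with $V_s^i>\min_{i'}V_s^{i'}+\gamma s/2$ has weight $o(1)$. Any other index satisfies the event in Proposition 4(b), since $|V_s^i-W_s(z_i)|\le C\epsilon s$. Its contribution to the drift is then $o(1)$ in $L^1$, by both parts of that proposition.

Summing over $s$ gives $\mathbb EM(G_n)=\mathbb E\min_iV_{s_0}^i+o(\sqrt N)$. With (12), we obtain
$$\mathbb E\big|M(G_n)-\min_iV_{s_0}^i\big|=o(\sqrt N).$$
By (11), the error in Theorem 2 is at most $C\Lambda^{-1/3}\sqrt N+o(\sqrt N)$. Let $\Lambda\to\infty$. ∎

## 5 Appendix

### 5.1 Monotone functionals

*Proof of Lemma 1.* (a) Every point $p$ on the segment from $z$ to $Sz$ satisfies $p\le Sz\le Sp$, so $\mathcal E$ is nonincreasing along it. Iterate and take the monotone limit.

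(b) Put $a=(u'-u)^+$ and $a'=(u-u')^+$. For $\tau\in[0,1]$, let $p=u+\tau a$ and $p'=p-a'$. We claim that $p-Sp\le p'-Sp'$. In a coordinate where $a'$ vanishes, this follows from $Sp\ge Sp'$. In any other coordinate $\ell$, we have $p_\ell=u_\ell\le(Sp)_\ell$ and $p'_\ell=u'_\ell\ge(Sp')_\ell$. Pairing with $a$ and integrating over $\tau$ gives $\mathcal E(u+a)-\mathcal E(u)\le\mathcal E(u')-\mathcal E(u'-a)$.

(c) Starting from any $z$, iterate $p\mapsto p\vee Sp$, joining successive points by segments. Along this increasing path, $p-Sp\le(z-Sz)^+$. Indeed, a coordinate that has moved is at most the corresponding coordinate of $Sp$, and for the others we use $Sp\ge Sz$. The limit satisfies $p\ge Sp$. By (a),
$$\mathcal E_*\le\mathcal E(z)+C|\nabla\mathcal E(z)|.$$
This gives upper semicontinuity. Lower semicontinuity follows from compactness, since fixed points are exactly the zeros of the gradient.

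(d) The pairs $(\tau,z)$ for which $z$ is a minimizing fixed point form a semialgebraic set with nonempty fibres. Such a set has a semialgebraic section $z_\tau$, which is $C^1$ outside finitely many points [9]. As the gradient vanishes at $z_\tau$, the derivative of the minimum value is $(\mathcal E^1-\mathcal E^0)(z_\tau)$ outside those points. Integrate, using the continuity from (c). ∎

### 5.2 Structure of the minimizers

*Proof of Proposition 1.* Under (H1), the compact set $\Theta$ consists of isolated points and is therefore finite. Under (H2), write $T(P,R)=(\beta(R),\alpha(P))$. The fixed points lie on the increasing curve $R=\alpha(P)$, so they form a chain.

We first prove the following, for $t\in(0,1]$:
$$u=T^tu,\quad u\ge z,\quad u\ne z\quad\Longrightarrow\quad q(u-z)>0.\tag{13}$$
Under (H2), if one coordinate of $u-z$ vanishes, the fixed point equation makes the other vanish too.

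Under (H1), suppose $q(u-z)=0$. Put $p=tu+(1-t)z$, and let $\mathcal F$ consist of the points $p'\ge z$ of $\mathcal D$ for which $p'-z$ is supported in the support of $u-z$. A coordinate of $T$ outside that support is constant on the order interval $[z,p]$. It is a mixture of increasing polynomials, each of which is thus constant on $[z,p]$. Every segment from $z$ into $\mathcal F$ starts in $[z,p]$, so these polynomials are constant on $\mathcal F$. Hence $T(\mathcal F)\subset\mathcal F$.

The form $[\cdot,\cdot]$ vanishes on vectors with this support, so $\mathcal B=\mathcal B_*$ on $\mathcal F$. All fixed points in $\mathcal F$ are therefore minimizers, and $T$ is a local contraction at each. Such a fixed point has index $1$, and the total fixed point index on a compact convex set is $1$ [1, Section 11]. So $z$ is the only one. But $Tp\ge p$, and iteration produces a fixed point in $\mathcal F$ above $p$. This contradiction proves (13). Part (a) is the case $t=1$.

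For (b), the cases $t=0,1$ are immediate. Let $0<t<1$. Lemma 1(a,b), applied to $\mathcal B^t$, gives fixed points $u^+\ge u\vee z$ and $u^-\le u\wedge z$ of $T^t$ with
$$\mathcal B^t(u^+)+\mathcal B^t(u^-)\le2\mathcal B_* .$$
The points $p^\pm=tu^\pm+(1-t)z$ satisfy $p^+\le Tp^+$ and $p^-\ge Tp^-$. Lemma 1(a) gives $\mathcal B(p^\pm)\ge\mathcal B_*$, and hence $q(u^\pm-z)=0$. By (13) and its mirror image, $u^\pm=z$. Thus $u=z$.

For (c), suppose first that the spectral radius is less than $1$. Choose a positive definite matrix $\mathsf A$ whose norm makes $T$ a local contraction, and take $\psi(u)=\mathsf A(u-z)$.

Otherwise (H2) holds, and $\alpha'\beta'\ge1$ at $z=(P_0,R_0)$. Put $\delta(P)=P-\beta(\alpha(P))$. The derivative of $\mathcal B(P,\alpha(P))$ is $\alpha'(P)\delta(P)$, and $P_0$ is an isolated zero of $\delta$. If $\delta<0$ just to the right of $P_0$, we obtain points $u\le Tu$ with $\mathcal B(u)<\mathcal B_*$, contrary to Lemma 1(a). The left side is similar. Therefore $(P-P_0)\delta(P)\ge0$ near $P_0$, which forces $\alpha'\beta'=1$.

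For $u=(P,R)$, set
$$y=R-\alpha(P),\qquad\bar\beta=\int_0^1\beta'(\alpha(P)+\tau y)\,d\tau,\qquad\lambda=\frac{\beta'(R_0)}{\alpha'(P_0)},$$
and take $\psi(u)=(P-P_0,\ \bar\beta(P-P_0)+\lambda y)$. It is Lipschitz by the third moment assumption. Since $u-Tu=(\delta(P)-\bar\beta y,\ y)$,
$$\langle\psi(u),u-Tu\rangle=(P-P_0)\delta(P)+\lambda y^2\ge0 .$$
Finally, $\psi(u)=(P-P_0,\lambda(R-R_0))+o(|u-z|)$, which gives the second inequality. ∎

*Proof of Proposition 2.* Existence follows from Brouwer's theorem. Let $\nabla_{e,m}$ denote the change when input $e$ goes from $m-1$ to $m$. At fixed marginals, the derivative of $\mathcal T(K)^Y_{cjj'}$ with respect to $K^X_{c'mm'}$ is
$$\mathbb E\sum_{e}\nabla_{e,m}\mathbf 1(Y\ge j)\,\nabla_{e,m'}\mathbf 1(Y'\ge j'),$$
where $e$ ranges over the inputs of capacity $c'$. The second factors have absolute sum at most $1$ over $j'$. The expected absolute sum of the first factors is the corresponding entry of $T'(z_i)$. The same holds on side $B$. Writing $\mathsf r(K)$ for the vector of absolute row sums, we obtain coordinatewise
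$$\mathsf r(\mathcal T(K)-\mathcal T(K'))\le T'(z_i)\,\mathsf r(K-K').\tag{14}$$
By Proposition 1(c), this gives uniqueness for $t<1$ and shows that $K_t$ is locally Lipschitz on $[0,1)$. It also gives uniqueness at $t=1$ if the spectral radius is less than $1$.

It remains to treat $t=1$ under (H2), with $\alpha'\beta'=1$. Two distinct solutions must differ in both coordinates and give equality in (14). The couplings strictly between them have full support on $\{0,1\}^2$. At a vertex of degree $d$, an input affects the output exactly when the other $d-2$ inputs sum to $b-1$. Equality in (14) requires this event in the first copy to imply it in the second. By full support, every type with $1\le b\le d-1$ must have $d=2$. Then $\alpha$ and $\beta$ are affine and there is a continuum of fixed points, contrary to (H2). Uniqueness follows, and compactness gives $K_t\to K_1$ as $t\to1$.

Let $\Sigma(K)$ be the expression defining $\Sigma_{ii'}$, evaluated at an arbitrary coupling $K$. Put
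$$[K,K']=\sum_c\pi_c\big(\langle K_c^X,K_c'^Y\rangle+\langle K_c^Y,K_c'^X\rangle\big),\qquad q(K)=\tfrac12[K,K].$$
We have $\nabla_{e,j}\phi_A=\mathbf 1(Y\ge j)$ for the output $Y$ at $e$, and similarly on side $B$. It follows that $d\Sigma(K)K'=[\mathcal T(K)-K,K']$. Hence, for almost every $t$,
$$\frac d{dt}\big\{\Sigma(tK_t)-t(1-t)q(K_t)\big\}=q(K_t).$$
Integrate from $0$ to $1$, using $\Sigma(0)=0$. ∎

### 5.3 Cavity equations

*Proof of Proposition 3.* Fix a vertex $v$ of degree $d$. Deleting it turns its partners into ports. Call $v$ *good* if these are decoupled in both configurations. The *input* at a half-edge of $v$ is its value if it is a port. Otherwise it is the field of its partner after the deletion, defined arbitrarily if $v$ is not good. The *status* of a half-edge records whether it is paired.

Let $h\in[-1,1]$ be a function of the statuses and inputs at $v$. Let $\bar h(\kappa)$ be its mean when the half-edges are independent, each being paired with probability $t$ with input from $\kappa$, and otherwise a port with input from $\zeta\otimes\zeta'$. We claim that, for scalar $\psi$,
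$$\mathbb P(v\text{ is not good})\le Cd^2\iota,\qquad\mathbb E[\psi(\hat\kappa)h]=\mathbb E[\psi(\hat\kappa)\bar h(\hat\kappa)]+O(\|\psi\|d^2\iota).\tag{15}$$
We also claim that the left sides may be conditioned on one given half-edge of $v$ being a port, if $h$ depends only on the others.

We may assume that $d^2\iota$ is small, and hence that $d^2/s$ is small. Let $v$ have $d_c$ half-edges of capacity $c$. On the other vertices, form a uniform partial pairing $H$ with $(N_c-s_c-d_c)^+$ edges of each capacity $c$, and give all its ports values. The law of $H$ does not depend on the statuses at $v$.

Given any statuses, we obtain $G^s$ from $H$ by choosing at most $2d$ uniform ports and pairing them with $v$ or with each other. By Lemma 2, these ports are decoupled except with probability $Cd^2\iota$. On that event $v$ is good, and the inputs at its paired half-edges are fields of $H$. The lemma also gives
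$$\mathbb E|\hat\kappa-\hat\kappa^H|\le Cd\iota,\tag{16}$$
where $\hat\kappa^H$ is the empirical law on $H$.

Up to total variation $Cd^2/s$, the statuses are independent Bernoulli variables with parameter $t$, and the chosen ports are sampled with replacement. Hence the second left side in (15), conditioned or not, equals $\mathbb E[\psi(\hat\kappa^H)\bar h(\hat\kappa^H)]+O(\|\psi\|d^2\iota)$. The function $\bar h$ is $Cd$-Lipschitz. Applying (16) in the unconditioned model proves the claims.

At a good vertex, the field of a port is given by the RDE applied to the other inputs. Average the conditioned form of (15) over the half-edges of each class. The errors sum to $C\iota$ because $\sum_vd_v^3=O(N)$. This proves the first statement in (a). For the second, take $\psi=\hat\kappa-T_n^{(2)}\tilde\kappa$.

For (b), let $\sigma$ be the least minimizer in (2). For an edge $e=vv'$ with $v\in A$, let $X_e,Y_e$ be its two cavity values when it is cut and both halves receive the number zero. Suppose both endpoints are good. Then $X_e$ is the input at $v$ and $Y_e$ is the input at $v'$. Moreover,
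$$Y_e=[\tilde Y]_0^{c_e},\qquad X_e=[\tilde X]_0^{c_e},$$
where $\tilde Y$ is $b_v$ minus the other inputs at $v$, and $\tilde X$ is defined likewise at $v'$.

At a good vertex of $A$, $\sigma=1$ exactly when the total input exceeds $b$. At a good vertex of $B$, $\sigma=1$ exactly when it is less than $b$. Thus $\sigma_v=\mathbf 1(X_e>\tilde Y)$ and $\sigma_{v'}=\mathbf 1(Y_e<\tilde X)$. If both equal $1$, then $Y_e\le X_e$, and if both equal $0$, then $X_e\le Y_e$. The case $(\sigma_v,\sigma_{v'})=(1,0)$ forces $X_e=Y_e=0$, and the case $(0,1)$ forces $X_e=Y_e=c_e$. In all four cases,
$$(1-\sigma_v)X_e+\sigma_{v'}Y_e-X_e\wedge Y_e=c_e(1-\sigma_v)\sigma_{v'} .$$
Substitution in (2) gives
$$f=\sum_vb_v\wedge(\text{total input at }v)-\sum_eX_e\wedge Y_e+O\Big(\sum_{v\text{ not good}}d_v\Big).$$

Assign each edge term, and each term $-x_g$ of $F$, to its vertex in $A$. This writes $F$, up to the same error, as a sum of functions of statuses and inputs, each of size $O(d_v)$. Apply (15) to each.

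The edge terms become $-tN$ times the mean minimum of independent $X\sim\hat z$ and $Y\sim T_n\tilde z$. Replacing the latter law by $\hat z$ costs at most $CN|\hat z-T_n\tilde z|$. After adding $\sum_cs_cq_c(\zeta)$, the total is $N\mathcal B_n^t(\hat z)+O(1)$. Here we use the quadratic identity
$$tq_c(\hat z)+(1-t)q_c(\zeta)-q_c(\tilde z)=t(1-t)q_c(\hat z-\zeta).$$
This proves (b). ∎

### 5.4 Localization

*Proof of Proposition 4.* (a) Define $T^t$ and $\mathcal B^t$ from $z_i$. By Proposition 1(b) and compactness, there are $\gamma',C'>0$ such that, for all $t$,
$$\mathcal B^t(u)-\mathcal B_*+C'|u-T^tu|\ge\gamma'\qquad\text{if }\operatorname{dist}(u,\Theta)\ge\eta/2 .$$
Choose a Lipschitz $\chi\in[0,1]$ that vanishes within distance $\eta/2$ of $\Theta$ and equals $1$ beyond distance $\eta$. Put $p=\mathbb E\chi(\hat z)$.

The mean of $\bar F$ given $U$ is at most $N\mathcal B_*+o(N)$, and its conditional variance is $O(N)$. By Cauchy–Schwarz,
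$$\mathbb E[\chi\bar F/N]\le p(\mathcal B_*+o(1))+C\sqrt{p/N}.$$
Since $(1-t)\epsilon\le2N^{-1/3}$, replacing $\nu_n,\zeta$ by $\nu,z_i$ in Proposition 3 costs $o(1)p$. Both parts of that proposition now give
$$\gamma'p\le o(1)p+C_\eta\sqrt{p\iota}+C_\eta\iota .$$
Hence $p\le C_\eta\iota$.

(b) If $L=1$ there is nothing to prove. Otherwise take $\gamma=\frac14\min_{i\ne i'}q(z_{i'}-z_i)$, which is positive by Proposition 1(a). By symmetry, assume $w=z_{i'}-z_i\ge0$. Condition on $G^s$ throughout.

Couple $\omega\le\omega'$ independently across ports, given $U$, with laws $\zeta$ and $\zeta+w'$, where $w'=(1-\epsilon)w$. Let $D$ be the resulting increase of $\bar F$. Choose a Lipschitz $\chi\in[0,1]$, equal to $1$ within $\eta_0$ of $z_{i'}$ and zero beyond $2\eta_0$. Put $p=\mathbb E\chi(\hat z)$, with $\hat z$ computed from $\omega$.

Multiply (3) by $\chi(\hat z)$. In the term for $g$, compute this factor from $\omega^{g-}$ instead. By Lemma 2, the total expected error is $O(s\iota)$. The new factor and $\varphi_g$ are independent of $(\omega_g,\omega_g')$ given $U$, so we may replace $\omega_g'-\omega_g$ by its mean. Restoring the original factor gives
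$$\mathbb E[\chi D]\le\mathbb E\Big[\chi\sum_cs_c\big(q_c(w')-[\hat z-\zeta,w']_c\big)\Big]+Cs\iota\le-\tfrac34q(w)sp+Cs\iota,$$
provided $\eta_0$ and $\epsilon_0$ are small.

On the other hand, the variance of $D$ given $U$ is $O(s)$. On the event in the statement,
$$\mathbb E[\chi D]\ge p\big(W_s(z_{i'})-W_s(z_i)-C\epsilon s\big)-C\sqrt{sp}\ge-\tfrac12q(w)sp-C\sqrt{sp}.$$
Comparing the two bounds gives $p\le C(\iota+1/s)\le C\iota$. ∎

### 5.5 Cuckoo hashing

*Proof of Theorem 3.* Let $\operatorname{def}(m)$ be the deficiency in the process that adds distinct uniform hyperedges. By (2),
$$\operatorname{def}(m)=\max_{S\subset B}\Big\{\sum_{e}(l-r|e\setminus S|)^+-k|S|\Big\},\tag{17}$$
where $e$ ranges over the hyperedges.

We first use the sprinkling idea of [13, 20, 21]. The assumptions imply $\lambda:=k(h-1)/l>1$. By convexity, $(l-r(h-j))^+\le l(j-1)^+/(h-1)$ for $0\le j\le h$. A set $S$ with positive value in (17) therefore satisfies
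$$J_S:=\sum_e(|e\cap S|-1)^+>\lambda|S| .$$
For $|S|=\rho n$ and $O(n)$ independent uniform hyperedges, $\mathbb E\rho^{-J_S}\le e^{C|S|}$. The expected number of such sets of size $\rho n$ is thus at most $(C\rho^{\lambda-1})^{\rho n}$. With high probability, there are none of size below $\rho_0n$, for some $\rho_0>0$. This remains true after conditioning the hyperedges to be distinct, an event of probability bounded below.

Each further hyperedge falls inside a given set of size at least $\rho_0n$ with probability bounded below. So there is $\gamma_1>0$ such that, whenever $m<m'\le2\tau^*n$ and $m'-m\to\infty$, with high probability
$$\operatorname{def}(m)>0\quad\Longrightarrow\quad\operatorname{def}(m')\ge\gamma_1(m'-m).\tag{18}$$

Next, let all $hm$ half-edges choose keys independently. Resampling defective hyperedges changes the deficiency by $O_{\mathbb P}(1)$. Given the degrees, this is a configuration model. The multinomial degrees satisfy (A) in probability, with limit $\operatorname{Poi}(\tau h)$, where $\tau=m/n$. Theorem 1 gives, with high probability,
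$$\operatorname{def}(m)=n\delta(m/n)+O(\sqrt n\log^{3/2}n),\qquad\delta(\tau)=\tau l-\tau h\mathcal B_*(\tau).$$
The function $\delta$ is nondecreasing and Lipschitz, and $\tau^*$ is its largest zero. By (18), $\delta(\tau)\ge\gamma_1(\tau-\tau^*)$ on $[\tau^*,2\tau^*]$. This proves non-orientability in (a). For orientability, apply (18) with $m'=\lfloor\tau^*n\rfloor$.

For (b), write $Q=1-R$. The RDE is
$$P=\mathbb P(\operatorname{Poi}(\tau hQ)<k),\qquad Q=\mathbb P(\operatorname{Bin}(h-1,P)<l).$$
It is analytic and has no solution with $P=0$, so (H2) holds. The trivial solution $(P,Q)=(1,0)$ has $N\mathcal B_n=lm$ and zero variance. The other solutions are parametrized by $\xi=\tau hQ>0$, and satisfy
$$\tau h\mathcal B-\tau l=k\,\mathbb P(\operatorname{Poi}(\xi)>k)-\tau a .\tag{19}$$

Since $k(h-l)>1$, the function $\tau=\xi/(hQ)$ tends to infinity as $\xi\to0$ and as $\xi\to\infty$. Letting $\tau\downarrow\tau^*$, compactness gives a nontrivial minimizer at $\tau^*$, at which (19) vanishes.

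To see that it is unique, put $u=1-P$ and regard $Q$ as a function of $u$. Then $a=h\int_0^uQ$, and the vanishing of (19) reads
$$\mathbb E[\operatorname{Poi}(\xi)\mid\operatorname{Poi}(\xi)>k]\int_0^1\frac{Q(yu)}{Q(u)}\,dy=k .$$
The first factor increases strictly with $\xi$. The second is nondecreasing, because
$$\frac{uQ'(u)}{Q(u)}=(h-l)\,\mathbb P\big(\operatorname{Bin}(h-1,u)=h-l\mid\operatorname{Bin}(h-1,u)\ge h-l\big)$$
is nonincreasing in $u$. Thus there are exactly two minimizers at $\tau^*$.

At the nontrivial one, put $\psi(d)=\mathbb E[k\wedge\operatorname{Bin}(d,Q)]$. If $D_v$ are the key degrees, then
$$N\mathcal B_n-lm=-ma+\sum_{v\in B}\psi(D_v)-hmPQ .$$
We use the multinomial central limit theorem [17]. For bounded $\psi$, the sum, centered at $n\mathbb E\psi(\operatorname{Poi}(hm/n))$ and divided by $\sqrt n$, is asymptotically normal with variance
$$\operatorname{Var}\psi(D)-\frac{\operatorname{Cov}(\psi(D),D)^2}{\tau^*h},\qquad D\sim\operatorname{Poi}(\tau^*h).$$
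Here $\mathbb E[\psi(D+1)-\psi(D)]=PQ$. Consequently $(N\mathcal B_n-lm)/\sqrt n$ has a normal limit with mean $-ax$ and variance $\operatorname{Var}\psi(D)-\tau^*hP^2Q^2$. This variance is positive because $\psi$ is not affine.

By Theorem 2, the pairing contributes an independent Gaussian with variance
$$\tau^*\operatorname{Var}(l\wedge\operatorname{Bin}(h,P))+\mathbb E\operatorname{Var}\big(k\wedge\operatorname{Bin}(D,Q)\mid D\big)-\tau^*hPQ(1-PQ).$$
The two variances add up to $\sigma^2$. Taking the minimum with the trivial solution gives $\operatorname{def}(m)/\sqrt n\Rightarrow(ax+\sigma\mathcal N)^+$.

It follows that $\liminf\mathbb P(\operatorname{def}(m)>0)\ge\mathbb P(ax+\sigma\mathcal N>0)$. Conversely, (18) with $m'=m+\lfloor\eta\sqrt n\rfloor$ gives
$$\limsup\mathbb P(\operatorname{def}(m)>0)\le\mathbb P(a(x+\eta)+\sigma\mathcal N>0).$$
Letting $\eta\downarrow0$ completes the proof. ∎
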